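\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\al}{\alpha}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\VV}{\mathcal V}
\newcommand{\CC}{\mathcal C}
\newcommand{\NN}{\mathcal N}
\newcommand{\BB}{\mathcal B}
\newcommand{\sm}{\mathsf m}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Gam}{\operatorname{Gamma}}

\title{A positive product formula for Jack polynomials in rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stanley's positivity conjecture for Jack Littlewood--Richardson coefficients
has a continuous counterpart: the product of two values of a normalized Jack
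polynomial should be an average of its values against a probability measure
that does not depend on the partition. We prove this in any number $N$ of
variables when one argument exceeds the identity in at most three coordinates
and equals it in the rest, provided that $\beta=2/\al$ is a positive integer or
is at least $N$. In four variables this covers all arguments, and gives
positive product formulas for the Heckman--Opdam and Bessel functions of type
$A_3$ at every multiplicity $k\ge2$. The moments of the measures are generating
functions of shifted Jack Littlewood--Richardson coefficients. The proof
replaces random matrices by a random walk in a Lorentz cone. Stanley's
conjecture itself is not proved.
\end{abstract}
\maketitle

\subsection*{Introduction}

Fix $N\ge3$ and $\al>0$, and put $\beta=2/\al$ and $\theta=1/\al$. Let
\[
\Omega_\lambda(x)=J_\lambda(x_1,\dots,x_N)/J_\lambda(1,\dots,1)
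\]
be the normalized Jack polynomial. All partitions below have at most $N$ parts.
There are two positivity problems for products of these polynomials.

The first concerns the product $\Omega_\mu(x)\Omega_\nu(x)$. Stanley
\cite{Stanley} conjectured that the coefficients
$g^\lambda_{\mu\nu}=\langle J_\mu J_\nu,J_\lambda\rangle_\al$ are polynomials in
$\al$ with nonnegative integer coefficients. Alexandersson and F\'eray
\cite{AF} extended the conjecture to the shifted coefficients, which allow
$|\lambda|<|\mu|+|\nu|$. Mickler \cite{Mickler} recently proved congruences
between these coefficients, but their signs remain unknown in general.

The second concerns the product $\Omega_\lambda(a)\Omega_\lambda(b)$. For
$a,b\in\RR_{>0}^N$ one expects a probability measure $\sm_{a,b}$ with
\begin{equation}\label{eq:product}
\Omega_\lambda(a)\,\Omega_\lambda(b)=\int\Omega_\lambda(c)\,\sm_{a,b}(dc)
\qquad\text{for all }\lambda .
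\end{equation}
This is the positivity of $\beta$-multiplication in the sense of Gorin and
Marcus \cite{GM}. Its additive degeneration is the type $A$ case of R\"osler's
conjecture \cite{Rosler}, and is also the scaling limit of Stanley's
conjecture. For $\beta=1,2,4$ the measure is the law of the spectrum of a
product of two independent, invariantly distributed positive matrices with
spectra $a$ and $b$. The same argument works for $N=2$ with integer $\beta$,
and for $N=3$ with $\beta=8$. These are the cases in which a Euclidean Jordan
algebra is available \cite{FK}. When $b-1$ has a single nonzero coordinate,
the classical rank-one formulas apply for all $\beta$, see \cite{FR}.

Our main result treats three nonzero coordinates, at parameters for which no
Jordan algebra of rank three need exist.

\begin{theorem}[Product formula in rank three]\label{thm:main}
Suppose that $\beta$ is a positive integer or that $\beta\ge N$. Let
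$a_1\ge\dots\ge a_N>0$, and let $b=(b_1,b_2,b_3,1,\dots,1)$ with
$b_1\ge b_2\ge b_3\ge1$. There is a unique compactly supported probability
measure $\sm_{a,b}$ on $\{c_1\ge\dots\ge c_N>0\}$ satisfying
\eqref{eq:product}. It is supported where $a_j\le c_j\le b_1b_2b_3\,a_j$ for
all $j$.
\end{theorem}

In four variables every $b$ has this form after rescaling.

\begin{theorem}[Four variables]\label{thm:four}
Let $N=4$, and let $\beta\ge4$ or $\beta\in\{1,2,3\}$. Then \eqref{eq:product}
holds with a compactly supported probability measure for all
$a,b\in\RR_{>0}^4$. The Heckman--Opdam functions and the Bessel functions of
type $A_3$ with multiplicity $\beta/2$ have positive product formulas, valid
for all complex spectral parameters.
\end{theorem}

The link with the first problem is as follows. We use the normalization of
$g^\lambda_{\mu\nu}$ from \cite{AF,Mickler}, recalled in
Section~\ref{sec:LR}, and write
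$j_\lambda=\langle J_\lambda,J_\lambda\rangle_\al$.

\begin{theorem}[Shifted coefficients and moments]\label{thm:moments}
Let $\beta$ be as in Theorem~\ref{thm:main}. Let $x,y\in\RR^N_{\ge0}$, where
$y$ has at most three nonzero coordinates. For every $\lambda$,
\[
\sum_{\mu,\nu}\al^{|\mu|+|\nu|-|\lambda|}\,
\frac{g^\lambda_{\mu\nu}}{j_\mu j_\nu}\,\Omega_\mu(x)\,\Omega_\nu(y)
=\int\Omega_\lambda(c-1)\,\sm_{1+x,1+y}(dc)\ \ge\ 0 .
\]
\end{theorem}

\begin{example}
For $\lambda=(1)$ the nonzero coefficients are
$g^{(1)}_{(1),\emptyset}=g^{(1)}_{\emptyset,(1)}=g^{(1)}_{(1),(1)}=\al$, and
$j_{(1)}=\al$. Writing a bar for the mean of the coordinates, the expectation
of $\bar c-1$ is $\bar x+\bar y+\bar x\bar y$. The last term comes from a
shifted coefficient.
\end{example}

These results fall short of the conjectures of Stanley and
Alexandersson--F\'eray, since they do not determine the sign of an individual
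$g^\lambda_{\mu\nu}$. For a three-row factor and the stated parameters, they
give the averaged positivity above and the scaling limit of Stanley's
conjecture (Corollary~\ref{cor:limit}). We do not treat a fourth coordinate of
$b$, or nonintegral $\beta<N$.

The construction uses $2\times2$ Hermitian matrices whose off-diagonal entry
lies in $\RR^\beta$. These form a Lorentz space, and they account for two of
the three directions of $b$. The third direction interacts with the first two
only through one null vector of that space. We generate this vector by a random
walk that requires no multiplication on $\RR^\beta$. The walk is a relative of
Kingman's spherically symmetric walks \cite{Kingman}, and its existence is a
complete monotonicity statement of the kind studied by Scott and Sokal
\cite{SS}. The general idea of entries with $\beta$ real components is
Edelman's \cite{Edelman}.

Section~\ref{sec:cone} collects three facts about the Lorentz cone.
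Section~\ref{sec:proof} proves Theorem~\ref{thm:main} for integer $\beta$, and
Section~\ref{sec:real} extends it to real $\beta\ge N$. Section~\ref{sec:LR}
deduces the remaining statements.

\section{The Lorentz cone}\label{sec:cone}

\subsection{Definitions}

Our notation for symmetric functions is that of \cite[Ch.~VI]{Macdonald}. The
monic Jack polynomial $P_\lambda$ is $m_\lambda$ plus a nonnegative combination
of the $m_\mu$ with $\mu<\lambda$ in dominance order \cite{KS}. Its dual
$Q_\lambda$ is a positive multiple of it, and
\begin{equation}\label{eq:cauchy}
\Pi(x,z):=\prod_{i,k=1}^N(1-x_iz_k)^{-\theta}=\sum_\lambda P_\lambda(x)Q_\lambda(z).
\end{equation}
Spectra are listed in decreasing order, and $a^\lambda=\prod a_i^{\lambda_i}$.
A $\Gam(s)$ variable has density $t^{s-1}e^{-t}/\Gamma(s)$, and is zero if
$s=0$. A \emph{Gaussian} variable has density $\pi^{-1/2}e^{-x^2}$.

For an integer $d\ge1$ let $\VV=\VV_d$ be the space of triples
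$X=(X_{11},X_{12},X_{22})\in\RR\times\RR^d\times\RR$. Put $e=(1,0,1)$ and
\begin{gather*}
\langle X,Y\rangle=X_{11}Y_{11}+2X_{12}\cdot Y_{12}+X_{22}Y_{22},\qquad
\tr X=\langle e,X\rangle,\qquad \det X=X_{11}X_{22}-|X_{12}|^2,\\
X^\#=(X_{22},-X_{12},X_{11}),\qquad X^{-1}=X^\#/\det X .
\end{gather*}
Then $\det(X+Y)=\det X+\langle X^\#,Y\rangle+\det Y$. The cone
$\CC=\{\tr X\ge0,\ \det X\ge0\}$ is self-dual, and its boundary $\NN$ consists
of the \emph{null} vectors. A \emph{rotation} is an orthogonal map of $\VV$
fixing $e$. Rotations preserve $\det$, commute with inversion, and act
transitively on the null vectors of trace one. Every $X$ has a spectral
decomposition $X=x_1e_1+x_2e_2$ with orthonormal null vectors $e_1,e_2$ of sum
$e$.

Let $\phi(s)=\sum_{k\ge0}(-s)^k/(k!\,(\theta)_k)$. If $\beta$ is an integer,
then $\phi(|x|^2)$ is the average of $e^{2i\,x\cdot\omega}$ over the unit sphere
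of $\RR^\beta$, so $|\phi|\le1$ on $[0,\infty)$. When $d=\beta$, let $d\eta$ be
the image on $\NN$ of the measure
$\pi^{-\theta}\Gamma(\theta)^{-1}t^{\theta-1}\,dt\,dx$ on
$\RR_{>0}\times\RR^\beta$ under $(t,x)\mapsto(t,\sqrt t\,x,|x|^2)$. The next
identity is standard in the analysis of the light cone, compare \cite{FK,KM}.

\begin{lemma}\label{lem:laplace}
Let $d=\beta$. For $X$ in the interior of $\CC$ and $Y\in\NN$,
\[
\int_\NN e^{-\langle X,\eta\rangle}\phi(\langle Y,\eta\rangle)\,d\eta
=(\det X)^{-\theta}e^{-\langle Y,X^{-1}\rangle}.
\]
\end{lemma}
\begin{proof}
Suppose first that $Y=(r,0,0)$, so that $\langle Y,\eta\rangle=rt$. Integration
in $x$ gives $X_{22}^{-\theta}e^{-st}$ with $s=\det X/X_{22}$. Termwise
integration and analytic continuation give
$\Gamma(\theta)^{-1}\int t^{\theta-1}e^{-st}\phi(rt)\,dt=s^{-\theta}e^{-r/s}$,
which proves this case. Taking $r=0$ shows that $d\eta$ is invariant under
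rotations, and the general case follows.
\end{proof}

\subsection{Spectral updates}

Given $a\in\RR_{>0}^N$ and $W_1,\dots,W_N\in\NN$, set
\[
M=\sum_iW_i,\qquad D=e+M,\qquad m(z)=\sum_i\frac{za_i}{1-za_i}\,W_i .
\]

\begin{lemma}\label{lem:update}
There are $\kappa\in\RR^N_{>0}$ and $V_1,\dots,V_N\in\NN$ such that
\begin{equation}\label{eq:update}
\prod_j(1-z\kappa_j)=\det(e-m(z))\prod_i(1-za_i),\qquad
(e-m(z))^{-1}=D^{-1}+\sum_j\frac{V_j}{1-z\kappa_j}.
\end{equation}
After ordering $a$ and $\kappa$, we have $a_j\le\kappa_j\le(1+\tr M)a_j$.
\end{lemma}
\begin{proof}
Choose a Clifford system, that is, a linear map $\gamma$ from $\RR^d$ to real
symmetric $p\times p$ matrices with $\gamma(x)^2=|x|^2I$. Put
\[
\hat X=\begin{pmatrix}X_{11}I&\gamma(X_{12})\\ \gamma(X_{12})&X_{22}I\end{pmatrix}.
\]
This matrix has the two eigenvalues of $X$, each repeated $p$ times, and
$\hat X^{-1}=\widehat{X^{-1}}$. Write $\hat W_i=U_i^{\mathsf T}U_i$ with $U_i$ of
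size $p\times2p$, and stack the $U_i$ into a matrix $U$. Let
$A=\operatorname{diag}(a_1I,\dots,a_NI)$, $T=A^{1/2}U$ and
$K=A+TT^{\mathsf T}$. The determinant lemma and Woodbury's identity give
\[
\det(I-zK)=\Bigl(\det(e-m(z))\prod_i(1-za_i)\Bigr)^p,\qquad
(I-\hat m(z))^{-1}=I+zT^{\mathsf T}(I-zK)^{-1}T .
\]
By the first identity, the spectrum of $K$ consists of $N$ numbers $\kappa_j$,
each repeated $p$ times. The bounds follow from $A\le K\le(1+\tr M)A$.

By the second identity, the coefficient of $(1-z\kappa)^{-1}$ in the partial
fraction expansion of $(I-\hat m(z))^{-1}$ is positive semidefinite. Its rank is
at most $p$ times the multiplicity of $\kappa$ among the $\kappa_j$. For a simple
$\kappa_j$ it therefore represents a null vector. For a repeated one it
represents a sum of two null vectors, and we take any remaining $V_j$ to be
zero. The constant term is the value $D^{-1}$ at $z=\infty$.
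\end{proof}

We call $\kappa$ the \emph{update} of $a$ by $W$. Setting $z=0$ gives
$\sum_jV_j=e-D^{-1}$.

We also use the special case $W_i=(w_i,0,0)$ with $w_i\ge0$, which we call the
\emph{scalar update} by $w$. Here $\det(e-m(z))=1-\sum_iw_iza_i/(1-za_i)$, and
the reciprocal of this function has nonnegative partial fraction coefficients.
We write $|w|=\sum_iw_i$.

\subsection{A random walk in the cone}

\begin{lemma}\label{lem:walk}
Assume that $\beta=d$ or $\beta\ge d+1$, and let $V_1,\dots,V_N\in\NN$. There
are independent $\Gam(\theta)$ variables $w_1,\dots,w_N$ and a random $Z\in\CC$
with the following property. For all $s_j>0$ and $Y\in\CC$, with
$R=\sum_jV_j/s_j$,
\begin{equation}\label{eq:walk}
\EE\exp\Bigl(-\sum_j(s_j-1)w_j-\langle Y,Z\rangle\Bigr)
=\bigl(1+\langle Y,R\rangle+\det Y\det R\bigr)^{-\theta}\prod_js_j^{-\theta}.
\end{equation}
If $Y$ is invertible, the expression in parentheses equals
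$\det Y\,\det(Y^{-1}+R)$.
\end{lemma}
\begin{proof}
We start at $Z=0$ and take one step for each $V=V_j$, using fresh randomness.
After a rotation we may assume $V=(0,0,v)$. Write the current position as
$Z=(t,\sqrt t\,x,|x|^2+\rho^2)$. Take independent variables $g,g',\gamma$, where
$g\in\RR^d$ and $g'\in\RR$ are Gaussian and $\gamma$ is
$\Gam((\beta-d-1)/2)$. Put $w=|g|^2+g'^2+\gamma$ and
\[
Z'=\Bigl(t,\ \sqrt t\,(x+\sqrt v\,g),\ |x+\sqrt v\,g|^2+(\rho+\sqrt v\,g')^2+v\gamma\Bigr).
\]
If $\beta=d$, omit $\rho$, $g'$ and $\gamma$. The walk then stays in $\NN$.

Let $Y$ be in the interior of $\CC$. We have
\[
\langle Y,Z'\rangle=\langle Y,Z\rangle
+2\sqrt v\,(\sqrt t\,Y_{12}+Y_{22}x)\cdot g+2\sqrt v\,Y_{22}\rho\,g'+vY_{22}w,
\]
and
$|\sqrt t\,Y_{12}+Y_{22}x|^2+Y_{22}^2\rho^2=Y_{22}\langle Y,Z\rangle-t\det Y$.
Gaussian integration therefore yields
\[
\EE\,e^{-(s-1)w-\langle Y,Z'\rangle}
=(s+\langle Y,V\rangle)^{-\theta}e^{-\langle Y',Z\rangle},\qquad
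Y'=\frac{sY+(\det Y)V^\#}{s+\langle Y,V\rangle}=(Y^{-1}+V/s)^{-1}.
\]
Moreover $s+\langle Y,V\rangle=s\det Y/\det Y'$. Applying this to the steps in
reverse order, the determinants telescope to \eqref{eq:walk}. The case
$Y\in\NN$ follows by continuity.
\end{proof}

\section{Proof of the product formula for integer $\beta$}\label{sec:proof}

\subsection{Strategy}

We construct a pair of random spectra $(b,c)$ for each $a$, and prove that
\begin{equation}\label{eq:conditional}
\EE[P_\lambda(c)\mid b]=\Omega_\lambda(a)P_\lambda(b)\qquad\text{almost surely}.
\end{equation}
Conditioning on $b$ then gives $\sm_{a,b}$.

No group is available to prove \eqref{eq:conditional} by averaging. Instead, we
weight the expectation by suitable test functions and regard it as an operator
on symmetric polynomials. This operator is triangular in dominance order,
because $c$ is comparable to $a$. Lemma~\ref{lem:laplace} moves the randomness
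to the other side of the Cauchy kernel, which shows that the adjoint is
triangular too. Hence the operator is diagonal in the Jack basis.

\subsection{The model}\label{sec:model}

In this section $d=\beta$ is a positive integer. Take independent
$W_1,\dots,W_N$ with law $e^{-\tr\eta}d\eta$. Let $\kappa$ and $V_j$ be given by
Lemma~\ref{lem:update}. Conditionally on $W$, draw $(w,Z)$ by
Lemma~\ref{lem:walk}, and let $c$ be the scalar update of $\kappa$ by $w$:
\begin{equation}\label{eq:c}
\prod_j(1-zc_j)=\Bigl(1-\sum_j\frac{z\kappa_j}{1-z\kappa_j}w_j\Bigr)\prod_j(1-z\kappa_j).
\end{equation}
Put $\Theta=(M,|w|,Z)$, and define $b$ as a function of $\Theta$ by
\begin{equation}\label{eq:b}
\prod_j(1-zb_j)=(1-z)^{N-3}
\Bigl[(1-z-z|w|)\det(e-zD)-z\bigl\langle D-z(\det D)e,\,Z\bigr\rangle\Bigr].
\end{equation}
If some $\kappa_j$ coincide, then $c$ involves only the sum of the corresponding
$w_j$. By \eqref{eq:walk}, the law of $(c,\Theta)$ does not depend on the choices
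made in Lemma~\ref{lem:update}.

\begin{lemma}\label{lem:model}
The model has the following properties.
\begin{enumerate}
\item The law of $\Theta$ does not depend on $a$. Replacing $a$ by $\epsilon a$,
with $\epsilon>0$, replaces $(c,\Theta)$ by $(\epsilon c,\Theta)$.
\item If $a=(1,\dots,1)$, then $c=b$ almost surely.
\item We have $b=(b_1,b_2,b_3,1,\dots,1)$, and the support of $(b_1,b_2,b_3)$ is
$\{b_1\ge b_2\ge b_3\ge1\}$.
\item With $G=(1+\tr M)(1+|w|)$, we have $a_j\le c_j\le Ga_j$ and
$b_1\le G\le b_1b_2b_3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If all $s_j$ equal $s$, then $R=(e-D^{-1})/s$ in \eqref{eq:walk}, and this
does not involve $a$. Rescaling $a$ rescales $\kappa$ and leaves the $V_j$
unchanged.

(2) Write $D=D_1e_1+D_2e_2$. Here $e-m(z)=(e-zD)/(1-z)$. Thus
$\kappa=(D_1,D_2,1,\dots,1)$, and we may take $V_j=(1-1/D_j)e_j$ for $j=1,2$ and
$V_j=0$ for $j\ge3$. Formula \eqref{eq:walk} with $Y=y_1e_1+y_2e_2$ shows that
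$\langle e_j,Z\rangle=(1-1/D_j)w_j$ almost surely for $j=1,2$. Consequently
\[
\sum_j\frac{z\kappa_j}{1-z\kappa_j}w_j
=\frac z{1-z}\Bigl(|w|+\sum_{j=1}^2\frac{D_j\langle e_j,Z\rangle}{1-zD_j}\Bigr).
\]
Substituting in \eqref{eq:c} gives \eqref{eq:b}.

(3) By (1) and (2) we may work at $a=(1,\dots,1)$, where $b=c$ has coordinates
at least $1$. The pair $(D_1,D_2)$ has full support in $\{D_1\ge D_2\ge1\}$, as
one sees by taking $W_1$ near $(D_1-1,0,0)$, $W_2$ near $(0,0,D_2-1)$ and the
other $W_i$ small. Given $D$, the triple $(w_1,w_2,w_3+\dots+w_N)$ has full
support in $\RR^3_{\ge0}$. If $b_1>D_1>b_2>D_2>b_3>1$, then interlacing shows
that \eqref{eq:c} yields $c=b$ for some positive value of this triple.

(4) The bounds on $c$ come from two applications of Lemma~\ref{lem:update}. By
(1) and (2) they also give $b_1\le G$. The leading coefficient in \eqref{eq:b}
gives $b_1b_2b_3=(1+|w|)\det D\ge G$.
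\end{proof}

\subsection{Duality}

Fix $s_0>1$ and two points $L,S$ in the interior of $\CC$. Define a bounded
function of $\Theta$ by
\begin{equation}\label{eq:test}
h=(\det Y)^\theta\exp\bigl(-\langle L,M\rangle-(s_0-1)|w|-\langle Y,Z\rangle\bigr),
\qquad Y=(S+D^{-1}/s_0)^{-1}.
\end{equation}

\begin{proposition}\label{prop:duality}
For every $z\in\RR^N_{>0}$ there is a finite signed measure $\omega_z$ on
decreasing vectors $z''\in\RR_{>0}^N$, independent of $a$, such that
\[
\EE[\Pi(c,-z)\,h]=\int\Pi(a,-z'')\,\omega_z(dz'').
\]
For each partition $\mu$ there is a constant $C_\mu$ such that
$\int(z'')^\mu\,d|\omega_z|\le C_\mu z^\mu$ for all $z_1\ge\dots\ge z_N>0$.
\end{proposition}
\begin{proof}
Let $\tau_1,\dots,\tau_N$ be new independent $\Gam(\theta)$ variables. By
\eqref{eq:c},
\[
\Pi(c,-z)=\Pi(\kappa,-z)\,\EE_\tau
\exp\Bigl(-\sum_{j,k}w_j\tau_k\frac{z_k\kappa_j}{1+z_k\kappa_j}\Bigr).
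\]
Let $z'$ be the scalar update of $z$ by $\tau/s_0$. Then
\[
s(u):=s_0+\sum_k\tau_k\frac{z_ku}{1+z_ku}=s_0\prod_k\frac{1+z'_ku}{1+z_ku},
\qquad
\frac1{s(u)}=r_0+\sum_{k=1}^N\frac{r_k}{1+z_k'u},
\]
where all $r_k\ge0$ and $r_0+\dots+r_N=1/s_0$.

We first integrate over $(w,Z)$, using \eqref{eq:walk} with $s_j=s(\kappa_j)$.
Put
\[
X_k=e-m(-z'_k)=e+\sum_i\frac{z_k'a_i}{1+z_k'a_i}W_i .
\]
The two identities in \eqref{eq:update} give
\begin{align*}
\Pi(\kappa,-z)\prod_js_j^{-\theta}
&=s_0^{-N\theta}\,\Pi(a,-z')\prod_{k=1}^N(\det X_k)^{-\theta},\\
R&=r_0e+\sum_{k=1}^Nr_kX_k^{-1}-D^{-1}/s_0 .
\end{align*}
Our choice of $Y$ cancels the last term of $R$ in $Y^{-1}+R$. Therefore
\[
\EE[\Pi(c,-z)h\mid W]=s_0^{-N\theta}e^{-\langle L,M\rangle}\,\EE_\tau\Bigl[\Pi(a,-z')
\det\Bigl(S+r_0e+\sum_kr_kX_k^{-1}\Bigr)^{-\theta}\prod_k(\det X_k)^{-\theta}\Bigr].
\]
Apply Lemma~\ref{lem:laplace} to the first determinant, and then once for each
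$k$. The product of the determinant factors becomes
\[
\int_{\NN^{N+1}}e^{-\langle S+r_0e,\eta_0\rangle}
\prod_{k=1}^Ne^{-\langle X_k,\eta_k\rangle}\phi(r_k\langle\eta_0,\eta_k\rangle)\,
d\eta_0\cdots d\eta_N .
\]
This integral converges absolutely, uniformly in $W$ and $\tau$, since
$|\phi|\le1$ and $X_k-e\in\CC$.

The exponent is now affine in the $W_i$. Integrating them out by
Lemma~\ref{lem:laplace} leaves $\exp(-\sum_{k\ge1}\tr\eta_k)$ times
\[
\prod_i\det\Bigl(e+L+\sum_{k=1}^N\frac{z_k'a_i}{1+z_k'a_i}\eta_k\Bigr)^{-\theta}.
\]
Let $\ell$ be a Lorentz transformation followed by a dilation, preserving $\CC$,
with $\ell(e+L)=e$. Thus $\det\ell X=\det X/\det(e+L)$. Let $z''$ be the update
of $z'$ by the null vectors $\ell\eta_1,\dots,\ell\eta_N$. By \eqref{eq:update},
the last display multiplied by $\Pi(a,-z')$ equals
$\det(e+L)^{-N\theta}\,\Pi(a,-z'')$.

We define $\omega_z$ to be the image under $(\tau,\eta)\mapsto z''$ of the signed
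measure so obtained. It does not involve $a$. Before taking the image, its
absolute value is at most the law of $\tau$ times
$e^{-\langle S,\eta_0\rangle}\prod_{k\ge1}e^{-\tr\eta_k}\,d\eta_0\cdots d\eta_N$.
This measure is independent of $z$ and has all moments. Finally,
Lemma~\ref{lem:update} gives
$z''_j\le(1+|\tau|)(1+\sum_{k\ge1}\tr\ell\eta_k)\,z_j$, and the moment bounds
follow.
\end{proof}

\subsection{Triangularity}

\begin{lemma}\label{lem:growth}
Let $f$ be a homogeneous symmetric polynomial of degree $|\lambda|$. If
$|f(a)|\le Ca^\lambda$ for all $a_1\ge\dots\ge a_N>0$, then $f$ is a combination
of the $P_\mu$ with $\mu\le\lambda$.
\end{lemma}
\begin{proof}
Multiply $a_1,\dots,a_k$ by $t$ and let $t\to\infty$. The degree of $f$ in its
first $k$ variables is then seen to be at most $\lambda_1+\dots+\lambda_k$. So
only the $m_\mu$ with $\mu\le\lambda$ occur in $f$, and these have the same span
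as the corresponding $P_\mu$.
\end{proof}

\begin{proposition}\label{prop:diagonal}
Identity \eqref{eq:conditional} holds for every $a$ and $\lambda$.
\end{proposition}
\begin{proof}
Replace $a$ by $\epsilon a$ in Proposition~\ref{prop:duality}, and take the
$n$-th right derivative at $\epsilon=0$. On each side the derivatives of the
integrand are bounded, for $\epsilon\ge0$, by an integrable polynomial in $c$ or
$z''$. By Lemma~\ref{lem:model}(1) and \eqref{eq:cauchy},
\[
\sum_{|\lambda|=n}Q_\lambda(z)\,\EE[P_\lambda(c)h]
=\sum_{|\mu|=n}P_\mu(a)\int Q_\mu(z'')\,\omega_z(dz'').
\]
The $Q_\lambda$ are linearly independent, as are the $P_\mu$. Hence there is a
constant matrix $(T_{\lambda\mu})$ with
\[
\EE[P_\lambda(c)h]=\sum_\mu T_{\lambda\mu}P_\mu(a),\qquad
\int Q_\mu(z'')\,\omega_z(dz'')=\sum_\lambda T_{\lambda\mu}Q_\lambda(z).
\]
The first quantity is $O(a^\lambda)$ by Lemma~\ref{lem:model}(4), and the second
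is $O(z^\mu)$ by Proposition~\ref{prop:duality}. Lemma~\ref{lem:growth} shows
that $T_{\lambda\mu}\ne0$ forces both $\mu\le\lambda$ and $\lambda\le\mu$. So $T$
is diagonal.

Evaluating at $a=(1,\dots,1)$ and using Lemma~\ref{lem:model}(1),(2), we get
$T_{\lambda\lambda}P_\lambda(1,\dots,1)=\EE[P_\lambda(b)h]$. Thus, for every $a$,
\[
\EE[\Delta h]=0,\qquad\text{where}\quad
\Delta=P_\lambda(c)-\Omega_\lambda(a)P_\lambda(b).
\]
Varying $L$ and using uniqueness of Laplace transforms gives
$\EE[\Delta\,e^{-(s_0-1)|w|-\langle Y,Z\rangle}\mid M]=0$ almost surely. This
holds simultaneously for a countable dense set of $(s_0,S)$, and hence for all
$(s_0,S)$ by continuity. For fixed $M$ the pairs $(s_0,Y)$ fill an open set. A
second use of uniqueness gives $\EE[\Delta\mid\Theta]=0$, and $b$ is a function
of $\Theta$.
\end{proof}

\subsection{Conditioning}\label{sec:conditioning}

\begin{proof}[Proof of Theorem~\ref{thm:main} for integer $\beta$]
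Fix $a$. By \eqref{eq:conditional}, for almost every $b$ the conditional law of
$c$ given $b$ satisfies \eqref{eq:product}. By Lemma~\ref{lem:model}(4) it is
supported where $a_j\le c_j\le b_1b_2b_3a_j$. These values of $b$ are dense by
Lemma~\ref{lem:model}(3), and the supports are locally uniformly bounded in $b$.
Taking weak limits gives a measure with the same properties for every $b$ in the
theorem. Uniqueness follows from the Stone--Weierstrass theorem, since symmetric
polynomials separate decreasing vectors.
\end{proof}

\section{Extension to real $\beta$}\label{sec:real}

Now let $\beta\ge N$ be real, and take $d=N-1$, so that Lemma~\ref{lem:walk}
applies. Only the law of $W$ has to be changed. Let $W_1=(t_1,0,0)$, where $t_1$
is $\Gam(2\theta)$. For $2\le i\le N$ let
\[
W_i=(t_i,\sqrt{t_i}\,x_i,|x_i|^2),\qquad
x_i=(x_{i,1},\dots,x_{i,i-1},0,\dots,0)\in\RR^{N-1}.
\]
Here $t_i$ is $\Gam(\theta)$ and $x_{i,1},\dots,x_{i,i-2}$ are Gaussian. The
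coordinate $x_{i,i-1}$ is the square root of a $\Gam(\theta-(i-2)/2)$ variable,
with a uniformly random sign. All these variables are independent. Define
$c,\Theta,b$ as in Section~\ref{sec:model}. Lemma~\ref{lem:model} holds with the
same proof.

\begin{lemma}\label{lem:polynomial}
Fix $a$, and let $f_1,f_2$ be symmetric polynomials. Then
$\EE[f_1(c)f_2(b)]$ is a polynomial in $\theta$. For integer $\beta\ge N$ it
equals the same expectation in the model of Section~\ref{sec:proof}.
\end{lemma}
\begin{proof}
By \eqref{eq:c} and \eqref{eq:b}, the product $f_1(c)f_2(b)$ is a polynomial in
the coordinates of $W$ and in the quantities
\[
\sum_j\kappa_j^kw_j\quad(k\ge0),\qquad \langle D,Z\rangle,\qquad(\det D)\tr Z .
\]
Here we used that the symmetric polynomials in $\kappa$ are polynomials in $W$,
by \eqref{eq:update}. The joint moments of these quantities given $W$ are read
off from the Taylor coefficients of \eqref{eq:walk}, with
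\[
s_j=1+\sum_k\psi_k\kappa_j^k,\qquad Y=y_1D+y_2(\det D)e,
\]
in finitely many variables $\psi_k,y_1,y_2$.

For $k\ge1$ the sum $\sum_j\kappa_j^kV_j$ is the coefficient of $z^k$ in
$(e-m(z))^{-1}$, so it is polynomial in $W$. Hence $R=\gamma D^{-1}+R'$, where
$\gamma=-1/(1+\psi_0)$ and the Taylor coefficients of $R'$ are polynomial in $W$.
The term $D^{-1}$ introduces no denominators, because
\begin{gather*}
\langle Y,D^{-1}\rangle=2y_1+y_2\tr D,\qquad
\det Y=(\det D)(y_1^2+y_1y_2\tr D+y_2^2\det D),\\
\det D\,\det R=\gamma^2+\gamma\langle D,R'\rangle+\det D\,\det R' .
\end{gather*}
Thus $\EE[f_1(c)f_2(b)\mid W]$ is a polynomial in $\theta$ and the coordinates of
$W$. The expectation of a monomial in these coordinates vanishes unless each
$x_{i,l}$ occurs to an even power. In that case each $\sqrt{t_i}$ does too, and
the expectation is a product of constants and Pochhammer symbols polynomial in
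$\theta$. This proves the first claim.

The same formulas show that the conditional expectation is unchanged if all $W_i$
are rotated simultaneously, or if $\VV_{N-1}$ is embedded in $\VV_\beta$. In the
model of Section~\ref{sec:proof}, rotate $W_1$ to $(\tr W_1,0,0)$. Its trace is
$\Gam(2\theta)$, and the joint law of the other $W_i$ is unchanged. Then apply
Gram--Schmidt, with random signs, to the Gaussian vectors
$x_2,\dots,x_N\in\RR^\beta$. By Bartlett's decomposition the result has the law
defined above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for real $\beta\ge N$]
Let $\Delta=P_\lambda(c)-\Omega_\lambda(a)P_\lambda(b)$, and let $f$ be a
symmetric polynomial. By Lemma~\ref{lem:polynomial}, $\EE[\Delta f(b)]$ is a
rational function of $\theta$ with no pole at $\theta>0$. By
Proposition~\ref{prop:diagonal} it vanishes at all integers $\beta\ge N$, so it
vanishes identically.

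Permute the coordinates of $(\pm\sqrt{b_1},\dots,\pm\sqrt{b_N})$ uniformly at
random, with independent uniform signs. Weighting the law of this vector by
$\Delta$ gives a signed measure on $\RR^N$ whose moments all vanish. It has an
exponential moment, since $\sqrt{b_1}\le\sqrt G\le1+\tr M+|w|$ and $\Delta$ is
square integrable. It is therefore zero, which proves \eqref{eq:conditional}.
The argument of Section~\ref{sec:conditioning} completes the proof.
\end{proof}

\section{Littlewood--Richardson coefficients and spherical functions}\label{sec:LR}

\subsection{Shifted coefficients}

Let $J^\#_\mu$ be the shifted Jack function with top homogeneous part $J_\mu$. It
is symmetric in the variables $\lambda_i-\theta i$, it vanishes at $\lambda$
unless $\mu\subseteq\lambda$, and $J^\#_\mu(\mu)=\al^{-|\mu|}j_\mu$. The shifted
coefficients of \cite{AF,Mickler} are defined by
$J^\#_\mu J^\#_\nu=\sum_\lambda g^\lambda_{\mu\nu}J^\#_\lambda/j_\lambda$. They
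vanish unless $\mu,\nu\subseteq\lambda$. With
$\binom\pi\mu=J^\#_\mu(\pi)/J^\#_\mu(\mu)$, the definition and the binomial
theorem of \cite{OO} read
\begin{equation}\label{eq:binomial}
\binom\pi\mu\binom\pi\nu=\sum_\lambda\al^{|\mu|+|\nu|-|\lambda|}
\frac{g^\lambda_{\mu\nu}}{j_\mu j_\nu}\binom\pi\lambda,
\qquad
\Omega_\pi(1+x)=\sum_\mu\binom\pi\mu\Omega_\mu(x).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Expand both sides of
$\Omega_\pi(1+x)\Omega_\pi(1+y)=\int\Omega_\pi(c)\,\sm_{1+x,1+y}(dc)$ by
\eqref{eq:binomial}. The matrix $\binom\pi\lambda$ is unitriangular for
containment, so we may equate the coefficients of $\binom\pi\lambda$. This gives
the identity. The integrand $\Omega_\lambda(c-1)$ is nonnegative because
$c_j\ge1$ on the support.
\end{proof}

\subsection{The scaling limit}

Let $B_\tau=\al^{|\tau|}J_\tau/j_\tau$, the top homogeneous part of
$\binom\cdot\tau$. The Bessel function of type $A_{N-1}$ is the entire function
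$\BB(x,\xi)=\sum_\tau B_\tau(\xi)\Omega_\tau(x)$, which is symmetric in $x$ and
$\xi$ \cite{OO}. Define $p^\lambda_{\mu\nu}$ by
$\Omega_\mu\Omega_\nu=\sum_\lambda p^\lambda_{\mu\nu}\Omega_\lambda$. These
numbers sum to $1$ and have the signs of Stanley's coefficients, so his
conjecture would make them a probability distribution on $\lambda$.

\begin{corollary}\label{cor:limit}
Let $\beta,x,y$ be as in Theorem~\ref{thm:moments}. There is a compactly
supported probability measure $\sm^+_{x,y}$ such that
\[
\BB(x,\xi)\,\BB(y,\xi)=\int\BB(u,\xi)\,\sm^+_{x,y}(du)\qquad(\xi\in\mathbb C^N).
\]
If $\mu/n\to x$ and $\nu/n\to y$ as $n\to\infty$, then for every symmetric
polynomial $f$,
\[
\sum_\lambda p^\lambda_{\mu\nu}\,
f\Bigl(\frac{\lambda_1-\theta}n,\dots,\frac{\lambda_N-N\theta}n\Bigr)
\longrightarrow\int f\,d\sm^+_{x,y}.
\]
\end{corollary}
\begin{proof}
Under $\sm_{1+\epsilon x,1+\epsilon y}$, the vector $(c-1)/\epsilon$ stays in a
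fixed compact set as $\epsilon\to0$. Let $\sm^+_{x,y}$ be a weak limit of its
laws. Theorem~\ref{thm:moments} gives
\[
\int\Omega_\lambda\,d\sm^+_{x,y}
=\sum_{|\mu|+|\nu|=|\lambda|}\frac{g^\lambda_{\mu\nu}}{j_\mu j_\nu}\,\Omega_\mu(x)\Omega_\nu(y).
\]
Multiply by $B_\lambda(\xi)$ and sum over $\lambda$. The top-degree part of the
first identity in \eqref{eq:binomial} gives the product formula.

Next evaluate $\Omega_\mu\Omega_\nu=\sum p^\lambda_{\mu\nu}\Omega_\lambda$ at
$1+\xi/n$. In each degree in $\xi$ the left side tends to
$\BB(x,\xi)\BB(y,\xi)$. Comparing coefficients of $\Omega_\tau(\xi)$ shows that
\[
\sum_\lambda p^\lambda_{\mu\nu}\,n^{-|\tau|}\binom\lambda\tau
\longrightarrow\int B_\tau\,d\sm^+_{x,y}.
\]
As a function of the variables $(\lambda_i-\theta i)/n$, the expression
$n^{-|\tau|}\binom\lambda\tau$ equals $B_\tau$ plus a symmetric polynomial of
lower degree with coefficients $O(1/n)$. Induction on the degree proves the
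second claim.
\end{proof}

\subsection{Four variables}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Each $\Omega_\lambda$ is homogeneous, so we may divide $b$ by its smallest
coordinate and apply Theorem~\ref{thm:main}. Similarly
$\BB(x+s(1,\dots,1),\xi)=e^{s\sum\xi_i}\BB(x,\xi)$, so the Bessel product formula
for arbitrary $x,y\in\RR^4$ reduces to Corollary~\ref{cor:limit}.

The Heckman--Opdam function $F_\xi$ is entire in $\xi$. It satisfies
$F_{\lambda+\rho}(\log a)=\Omega_\lambda(a)$, where $\rho_i=\theta(N+1-2i)/2$, and
\[
|F_\xi(x)|\le\sqrt{N!}\,\exp\bigl(\max_{\sigma\in S_N}\operatorname{Re}\,\sigma\xi\cdot x\bigr)
\]
by \cite{Opdam}. Write $\xi=\rho+\sum_{i=1}^Nn_i(1^i,0^{N-i})$, and consider
\[
F_\xi(\log a)F_\xi(\log b)-\int F_\xi(\log c)\,\sm_{a,b}(dc).
\]
This function is entire of exponential type in the $n_i$, and is bounded when
their real parts are bounded. It vanishes when all $n_i$ are nonnegative
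integers. Carlson's theorem, applied to one variable at a time, shows that it
vanishes identically.
\end{proof}

\end{document}
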